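# ATTAINABILITY OF THE SEMIPARAMETRIC INFORMATION BOUND IN MODERATE DEVIATIONS

Claude

*Autonomous unpublished manuscript*

We consider estimation errors that tend to zero more slowly than $n^{-1/2}$, and we answer two questions: (1) whether the information bound for the probabilities of such errors is attainable whenever the classical bound is, and (2) over what range of error sizes a single estimator can attain it. We show that every asymptotically linear estimator can be changed, on an event of vanishing probability, so that it obeys the moderate deviation principle with the exact Gaussian rate function. No exponential moments, smoothness or remainder rates are needed. Hence every model with an efficient estimator has one that is also efficient at all moderate scales up to any prescribed null sequence. The restriction to a prescribed sequence cannot be removed in general.

**1. Introduction.** Let $X_1,\dots,X_n$ be i.i.d. with distribution $P$. Classical efficiency theory ([3] and [28]) identifies the smallest asymptotic variance $V$ with which a real parameter $\theta$ can be regularly estimated. It describes errors of order $n^{-1/2}$, and thus fixed confidence levels. Confidence levels that tend to one involve errors $\varepsilon_n\to0$ with $n\varepsilon_n^2\to\infty$, known as moderate deviations (MD). The normal approximation suggests that an efficient estimator $T_n$ should satisfy

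$$
\log \Pr(|T_n-\theta|>\varepsilon_n)\sim-\frac{n\varepsilon_n^2}{2V}. \tag{1.1}
$$

In the local minimax sense no estimator can do better (cf. [11] and [24]). This lower bound needs only the assumptions of the classical theory.

Attainability has required much more. Results of the form (1.1) are known for M-estimators and minimum contrast estimators ([1], [15] and [16]), for Hadamard differentiable functionals [12], and for generalized method of moments (GMM) and empirical likelihood (EL) estimators [23]. They rest on tail conditions, usually exponential moments or boundedness, and on the structure of the particular estimator. Some such condition is necessary for these estimators. For instance, the mean of a sample from Student's $t_3$ distribution exceeds $\varepsilon_n$ with probability at least $\frac12\Pr(X_1>n\varepsilon_n)$, so (1.1) fails once $n\varepsilon_n^2/\log n\to\infty$. Semiparametric estimators present a further difficulty, since their remainder terms are usually controlled only in probability.

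For a univariate mean, the Gaussian constant can be recovered by other estimators. Catoni [6] and Lee and Valiant [17] obtain it under finite variance, uniformly in $P$, with estimators tuned to one confidence level. Devroye et al. [10] obtain it at many levels at once under a kurtosis bound. Minsker ([20] and [21]) obtains it from medians of overlapping block means, under more than two moments. For a general estimator, the median over disjoint blocks ([19] and [22]) gives exponential tails but loses the constant. As far as we know, it has remained open whether the MD bound is attainable in every model in which the classical bound is.

We show that it is. From any sequence of estimators $T_m$ we construct a corrected estimator $\hat\theta_n$, using only the values of the $T_m$ on subsamples. At every $P$ at which $T_n$ is asymptotically linear, $\hat\theta_n=T_n$ with probability tending to one, and $\hat\theta_n$ obeys the moderate deviation principle (MDP) with the Gaussian rate function (Theorems 2.1 and 2.2). The MDP also holds under local alternatives, and so the minimax bound is attained (Theorem 2.3). Like the classical theory, these results are asymptotic and local in $P$. They concern the logarithms of error probabilities.

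1.1. *Organization of the paper.* Section 2.1 explains the construction informally. Section 2.2 defines the corrected estimator and proves the MDP. Section 2.3 treats efficiency, with applications to estimating equations and regression. Section 2.4 shows that the range of scales cannot be enlarged in general. Section 2.5 gives a computationally feasible version that tolerates contamination, and Section 2.6 treats function-valued parameters.

**2. Transversal medians, MDP and efficiency.** A statistical model is needed only for the lower bounds. Elsewhere $\theta$ is simply the limit of $T_n$, so pseudo-true values in misspecified models are covered.

2.1. *Transversal median approach to moderate deviations.* Arrange the sample in $m$ rows of length $k$. A *transversal* is a subsample containing one entry from each row. Evaluate $T_m$ on all transversals and take the median.

Suppose that the linear expansion of $T_m$ fails with a probability tending to zero, however slowly. Then the probability that it fails on a fixed fraction of the transversals is eventually below $e^{-Lk}$, for every $L$. Given the data, the linear term on a random transversal is a sum of independent variables, and its median is close to its mean. Thus, when $m$ is of order $\varepsilon_n^{-2}$, the transversal median reproduces a truncated version of the linear term for the whole sample. To serve all scales at once, we let $k$ run through the powers of two and add up the clipped differences of successive medians.

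Medians of resampled estimators appear in Bühlmann [5]. That overlapping blocks can remove the inefficiency of the median of means is due to Minsker ([20] and [21]). Our bound on the fraction of bad transversals is Hoeffding's averaging argument [14]. Comparison across scales goes back to Lepskii [18], and was applied to confidence levels in [10].

2.2. *MDP for i.i.d. sampling.* Let $\mathcal T$ be a finite or countable set, and put $|x|\triangleq\sup_{t\in\mathcal T}|x_t|$ for $x\in\mathbb R^{\mathcal T}$. Write $Pf\triangleq\int f\,dP$ and $\mathbb P_nf\triangleq n^{-1}\sum_{i\le n}f(X_i)$. For each $m$, let $T_m$ be an $\mathbb R^{\mathcal T}$-valued function of $m$ observations, with measurable coordinates. The sequence is *asymptotically linear* at $P$ if there are $\theta$ and $\phi$, with $P\phi=0$ and $P|\phi|^2<\infty$, such that

$$
\sqrt m\,|T_m-\theta-\mathbb P_m\phi|\to0\qquad\text{in }P\text{-probability}. \tag{2.1}
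$$

Fix $a>0$ and integers $1\le\ell_n\le n$. Put $k_j\triangleq2^j$ and $m_j\triangleq\lfloor n/k_j\rfloor$, and let $J$ be the largest $j$ with $m_j\ge\ell_n$. Since $m_{j+1}=\lfloor m_j/2\rfloor$,

$$
2m_{j+1}\le m_j\le3m_{j+1}\quad(j<J),\qquad m_J<2\ell_n,\qquad k_j>\frac{n}{m_j+1}. \tag{2.2}
$$

At level $j$, arrange the first $m_jk_j$ observations in $m_j$ rows of length $k_j$. Let $M_j$ be the coordinatewise lower median of $T_{m_j}$ over all transversals. In particular, $M_0=T_n$. Let $[x]_r$ denote $x$ with each coordinate clipped to $[-r,r]$. The *corrected estimator* is

$$
\hat\theta_n\triangleq M_J+\sum_{j=0}^{J-1}[M_j-M_{j+1}]_{r_j},\qquad r_j\triangleq\frac{3a}{\sqrt{m_j}}. \tag{2.3}
$$

We assume one of the following conditions.

(A) $\ell_n\to\infty$.

(B) $\ell_n=\ell$ is constant, and $P^m(|T_m-\theta|>a/\sqrt m)\le1/20$ for all $m\ge\ell$.

A *scale* is a positive sequence $\varepsilon_n\to0$ such that $s_n\triangleq n\varepsilon_n^2\to\infty$. It is *admissible* if $\ell_n\varepsilon_n^2$ is bounded. Condition (A) places no restriction on $P$ or $a$. Given any positive $\bar\varepsilon_n\to0$, the choice $\ell_n=\min(n,\lceil\bar\varepsilon_n^{-2}\rceil)$ satisfies (A) and makes all scales $\varepsilon_n=O(\bar\varepsilon_n)$ admissible. Condition (B) can be met on any model over which $T_n$ is uniformly $\sqrt n$-consistent. Under (B), every scale is admissible.

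Let $P$ and $Q_n$ have densities $f$ and $f_n$ with respect to a common measure. We call $Q_n$ a *local sequence with score* $h\in L_2(P)$ if

$$
D_n\triangleq\frac{\sqrt{f_n}-\sqrt f}{\varepsilon_n}\to\tfrac12h\sqrt f\qquad\text{in }L_2. \tag{2.4}
$$

The constant sequence $Q_n=P$ has score zero.

Finally, put $\phi^b\triangleq\phi\,1\{|\phi|\le b\}$ and $g(b)\triangleq P(|\phi|^21\{|\phi|>b\})$. For a given scale, let
$$
\tau_n\triangleq\max\{\varepsilon_n^{1/2},g(\varepsilon_n^{-1/2})^{1/4}\},\qquad b_n\triangleq\tau_n/\varepsilon_n.
$$
Then $\tau_n\to0$, $b_n\to\infty$ and $g(b_n)\le\tau_n^4$. Markov's inequality gives

$$
b_n\varepsilon_n\to0,\qquad P(|\phi|>b_n)=o(\varepsilon_n^2),\qquad P|\phi-\phi^{b_n}|=o(\varepsilon_n). \tag{2.5}
$$

Neither $\phi$ nor $b_n$ enters the estimator.

THEOREM 2.1 (Exponential equivalence). *Assume* (2.1) *and either* (A) *or* (B).

(i) $P^n(\hat\theta_n\ne T_n)\to0$.

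(ii) *For every admissible scale, every local sequence $Q_n$ and every $\delta>0$,*
$$
\frac1{s_n}\log Q_n^n\bigl(|\hat\theta_n-\theta-\mathbb P_n\phi^{b_n}|>\delta\varepsilon_n\bigr)\to-\infty.
$$

PROOF. In Steps 1 and 2 we fix a level, write $m,k$ for $m_j,k_j$, and let the observations be i.i.d. from an arbitrary $Q$.

*Step 1: Bad transversals.* Let $Q^m(A)\le p<1$ with $p>0$, and let $F$ be the fraction of transversals that lie in $A$. Index transversals by $c\in(\mathbb Z/k\mathbb Z)^m$. For each $c$, the $k$ transversals $c+(r,\dots,r)$, $0\le r<k$, are disjoint. Hence $kF$ is an average of binomial variables with parameters $k$ and $Q^m(A)$. By Jensen's inequality, $\mathrm E\,p^{-kF}\le(1+Q^m(A)/p)^k\le2^k$. Therefore

$$
\Pr(F\ge u)\le(2p^u)^k\qquad(u>0). \tag{2.6}
$$

*Step 2: One level.* Let $0<u\le1/20$. Call $M$ a *$u$-median* if, in each coordinate $t$, a fraction at least $1/2-u$ of the transversal values are $\le M_t$, and a fraction at least $1/2-u$ are $\ge M_t$. The median $M_j$ is a $u$-median for every $u$.

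For $\gamma,b>0$, let $A$ be the set of samples $(x_1,\dots,x_m)$ for which
$$
\Bigl|T_m-\theta-\frac1m\sum_i\phi(x_i)\Bigr|>\frac\gamma{\sqrt m}\qquad\text{or}\qquad\max_i|\phi(x_i)|>b.
$$
Suppose that $Q^m(A)\le p$ and $Q|\phi^b|^2\le v$. We claim that, outside an event of probability at most $(2p^u)^k+e^{-mk/b^2}$, every $u$-median satisfies

$$
|M-\theta-\mathbb P_n\phi^b|\le\frac{\gamma+8u\sqrt{2v+1}}{\sqrt m}+\frac{42b}m. \tag{2.7}
$$

Since $e^x\le1+2x$ on $[0,1]$, we have $Q\exp(|\phi^b|^2/b^2)\le e^{2v/b^2}$. By Markov's inequality and (2.6), outside an event of the stated probability,
$$
F<u\qquad\text{and}\qquad\sum_{i\le mk}|\phi^b(X_i)|^2\le mk(2v+1).
$$
Fix such data and a coordinate $t$. Draw a uniform transversal, and let $Y_i$ be the value of $\phi_t^b$ at its entry in row $i$. Under this conditional law $\Pr^*$, the $Y_i$ are independent and $|Y_i|\le b$. The centered sum $S=\sum_i(Y_i-\mathrm E^*Y_i)$ has variance $\sigma_*^2\le m(2v+1)$.

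Put $w=8u\sigma_*+40b$. We show that

$$
{\Pr}^*(S\le w)>\tfrac12+2u. \tag{2.8}
$$

If $\sigma_*<20b$, Chebyshev's inequality gives $\Pr^*(|S|\le40b)\ge3/4$, which suffices. Otherwise, apply the Berry–Esseen theorem for independent summands, whose constant is less than one [27]. The distribution function of $S/\sigma_*$ differs from the standard normal one by at most $2b/\sigma_*\le1/10$. The normal density exceeds $1/4$ on $[0,0.8]$. Evaluation at $4(2u+2b/\sigma_*)\le0.8$ gives (2.8).

Since $F<u$, on a fraction greater than $1/2+u$ of the transversals the $t$th coordinate of $T_m$ is at most
$$
\theta_t+\mathbb P_{mk}\phi_t^b+\frac wm+\frac\gamma{\sqrt m}.
$$
The same bound therefore holds for $M_t$. The argument applied to $-S$ gives the matching lower bound. Finally,
$$
|\mathbb P_{mk}\phi^b-\mathbb P_n\phi^b|\le\frac{2b(n-mk)}n\le\frac{2b}m.
$$
The exceptional event does not depend on $t$, so (2.7) follows.

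*Step 3: Choice of constants.* Now let the observations have law $Q_n$, and fix $\eta>0$, $L\ge1$ and $K>0$. We claim that there are $\tau,\pi>0$ and an integer $m_*$ with the following property. For all large $n$, whenever
$$
m_*\le m_j\le K\varepsilon_n^{-2},\qquad 0<b\le\tau\sqrt{m_j},\qquad m_jP(|\phi|>b)\le\pi,
$$
we have

$$
\Pr\bigl(|M_j-\theta-\mathbb P_n\phi^b|>\eta/\sqrt{m_j}\bigr)\le2e^{-Lk_j}. \tag{2.9}
$$

We shall take $\tau\le1$, so that $b\varepsilon_n\le\sqrt K$. By (2.4) and the triangle inequality in $L_2$,
$$
Q_n|\phi^b|^2\le v\triangleq\Bigl(\sqrt{P|\phi|^2}+\sqrt K\sup_n\|D_n\|_2\Bigr)^2.
$$
Choose $u\le1/20$, $\tau\le1$ and $p>0$ so that
$$
8u\sqrt{2v+1}\le\eta/3,\qquad42\tau\le\eta/3,\qquad\tau^{-2}\ge L,\qquad2p^u\le e^{-L}.
$$

Let $N_n=\lceil K\varepsilon_n^{-2}\rceil$. Then $\sqrt{N_n}(\sqrt{f_n}-\sqrt f)\to\frac12\sqrt K\,h\sqrt f$ in $L_2$. This implies local asymptotic normality ([29], Lemma 3.10.11), and hence contiguity of $Q_n^{N_n}$ to $P^{N_n}$. Consequently there is a $\pi>0$ such that, for all large $n$, all $m\le N_n$ and all events $A$,
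$$
P^m(A)\le2\pi\quad\Longrightarrow\quad Q_n^m(A)\le p.
$$
By (2.1), choose $m_*$ so that $P^m(\sqrt m|T_m-\theta-\mathbb P_m\phi|>\eta/3)\le\pi$ for $m\ge m_*$. Step 2, with $\gamma=\eta/3$, gives (2.9).

Enlarge $m_*$ so that $3mP(|\phi|>\tau\sqrt m)\le\pi$ for all $m\ge m_*$. Apply (2.9) at levels $j$ and $j+1$ with the same $b=\tau\sqrt{m_{j+1}}$. The linear terms cancel, and by (2.2),

$$
\Pr\bigl(|M_j-M_{j+1}|>3\eta/\sqrt{m_j}\bigr)\le4e^{-Lk_j} \tag{2.10}
$$

whenever $m_{j+1}\ge m_*$ and $m_j\le K\varepsilon_n^{-2}$. If $Q_n=P$, we may take $v=P|\phi|^2$ and $\pi=p/2$, and the upper restriction on $m_j$ is unnecessary.

*Step 4: Clipping is rare.* Let $C_i$ be the event that $|M_j-M_{j+1}|>r_j$ for some $i\le j<J$. We claim that, for some $c>0$ and all large $n$,

$$
\Pr(C_i)\le8e^{-Lk_i}+e^{-cn}\qquad\text{if }m_i\le K\varepsilon_n^{-2}. \tag{2.11}
$$

Take $\eta=a$ in (2.10). The levels with $m_{j+1}\ge m_*$ contribute at most $4\sum_{j\ge i}e^{-L2^j}\le8e^{-Lk_i}$. Under (A), there are no other levels for large $n$.

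Under (B), the remaining differences involve boundedly many levels, each with $m_j<3m_*$ and $k_j>n/(3m_*)$. Since $Q_n\to P$ in total variation, eventually $Q_n^m(|T_m-\theta|>a/\sqrt m)\le1/16$ for $\ell\le m<3m_*$. Apply (2.6) with the fraction $9/20$. Outside an event of probability at most $2^{-4k_j/5}$, every $u$-median at such a level is within $a/\sqrt{m_j}$ of $\theta$. When this holds at levels $j$ and $j+1$, we have $|M_j-M_{j+1}|\le r_j$. This proves (2.11). Again, the restriction on $m_i$ is unnecessary if $Q_n=P$.

*Step 5: Conclusion.* Outside $C_0$, the sum (2.3) telescopes to $T_n$. Thus $\limsup_nP^n(\hat\theta_n\ne T_n)\le8e^{-L}$ for every $L$, which proves (i).

For (ii), fix $K$ so large that $2\ell_n\varepsilon_n^2\le K$ for all $n$ and $11a/\sqrt K\le\delta/2$. Let $i$ be the least index with $m_i\le K\varepsilon_n^{-2}$. By (2.2), for large $n$,
$$
1\le i\le J,\qquad m_i>\frac{K}{3\varepsilon_n^2},\qquad k_i\ge\frac{s_n}{2K}.
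$$
Outside $C_i$,
$$
|\hat\theta_n-M_i|\le\sum_{j<i}r_j\le\frac{3a}{1-2^{-1/2}}\frac{\varepsilon_n}{\sqrt K}\le\frac{\delta\varepsilon_n}2.
$$
By (2.5), inequality (2.9) eventually applies at level $i$ with $b=b_n$ and $\eta=\frac\delta2\sqrt{K/3}$. Together with (2.11), it bounds the probability in (ii) by $10e^{-Ls_n/(2K)}+e^{-cn}$. Since $s_n=o(n)$ and $L$ is arbitrary, (ii) follows. □

From now until Section 2.6 the parameter lies in $\mathbb R^d$. Put $V\triangleq P\phi\phi^\top$ and
$$
I_V(x)\triangleq\sup_{\lambda\in\mathbb R^d}\{\lambda^\top x-\tfrac12\lambda^\top V\lambda\}.
$$
If $V$ is nonsingular, then $I_V(x)=\frac12x^\top V^{-1}x$.

THEOREM 2.2 (MDP). *Assume* (2.1) *and either* (A) *or* (B). *Let $\varepsilon_n$ be admissible, let $Q_n$ be a local sequence with score $h$, and put $Z_n\triangleq(\hat\theta_n-\theta)/\varepsilon_n-P(\phi h)$. Then, for every Borel set $B$,*
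$$
-\inf_{B^\circ}I_V\le\liminf_n\frac{\log Q_n^n(Z_n\in B)}{s_n}\le\limsup_n\frac{\log Q_n^n(Z_n\in B)}{s_n}\le-\inf_{\bar B}I_V.
$$

PROOF. Write $\phi_n=\phi^{b_n}$. Since $b_n\to\infty$ and $b_n\varepsilon_n\to0$,
$$
\phi_n\sqrt{f_n}=\phi_n\sqrt f+\varepsilon_n\phi_nD_n\to\phi\sqrt f\qquad\text{in }L_2.
$$
Hence $Q_n\phi_n\phi_n^\top\to V$. Also, by (2.4) and (2.5),
$$
\frac{Q_n\phi_n}{\varepsilon_n}=\frac{P\phi_n}{\varepsilon_n}+\int\phi_n(\sqrt{f_n}+\sqrt f)D_n\to P(\phi h).
$$
Let $\xi_n=\phi_n-Q_n\phi_n$ and $Z_n'=\mathbb P_n\xi_n/\varepsilon_n$. As $\varepsilon_n\xi_n\to0$ uniformly, Taylor expansion gives, for every $\lambda$,
$$
\frac1{s_n}\log\mathrm E\,e^{s_n\lambda^\top Z_n'}=\frac1{\varepsilon_n^2}\log Q_ne^{\varepsilon_n\lambda^\top\xi_n}\to\tfrac12\lambda^\top V\lambda.
$$
The limit is finite and differentiable, so the Gärtner–Ellis theorem ([9], Theorem 2.3.6) gives the asserted bounds for $Z_n'$. By Theorem 2.1, $s_n^{-1}\log\Pr(|Z_n-Z_n'|>\delta)\to-\infty$ for every $\delta>0$. Such exponential equivalence preserves a large deviation principle with a good rate function ([9], Theorem 4.2.13). □

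The variance in this result may be estimated. Thus Wald intervals have the correct error exponent at levels that are nearly exponentially small.

COROLLARY 2.1. *Assume* (2.1) *and* (A), *with $d=1$ and $V>0$. Let $V_m\ge0$ be consistent for $V$, and let $\hat V_n$ be the median of $V_{m_J}$ over the transversals at level $J$. If $z_n\to\infty$ and $z_n^2=O(n/\ell_n)$, then*
$$
\log P^n\Bigl(|\hat\theta_n-\theta|>z_n\sqrt{\hat V_n/n}\Bigr)\sim-z_n^2/2.
$$

PROOF. The scale $\varepsilon_n=z_n/\sqrt n$ is admissible. Moreover, $m_J\to\infty$ and $k_J\ge n/(2\ell_n)\ge cz_n^2$ for some $c>0$. Fix $\eta,p\in(0,1)$. By (2.6), eventually $P^n(|\hat V_n/V-1|>\eta)\le(2\sqrt p)^{k_J}$. For small $p$, this is at most $e^{-z_n^2}$. Apply Theorem 2.2 with the thresholds $\sqrt{(1\pm\eta)V}$, and let $\eta\to0$. □

2.3. *Efficiency in semiparametric models.* We use the standard framework of [28], Chapter 25. A model has a linear tangent space $\mathcal H\subset L_2(P)$ at $P$. For each $h\in\mathcal H$, it contains a path $t\mapsto P_{t,h}$ that is differentiable in quadratic mean at $P$, with score $h$. The parameter $\psi$ satisfies
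$$
\psi(P_{t,h})=\psi(P)+tP(\tilde\psi h)+o(t),
$$
where the coordinates of the efficient influence function $\tilde\psi$ lie in the closure of $\mathcal H$. An estimator is efficient at $P$ if and only if (2.1) holds with $\theta=\psi(P)$ and $\phi=\tilde\psi$ ([28], Lemma 25.23).

Let $\|\cdot\|$ be any norm on $\mathbb R^d$, with dual norm $\|\cdot\|_*$. Assume that
$$
\sigma^2\triangleq\max_{\|\lambda\|_*\le1}P(\lambda^\top\tilde\psi)^2>0.
$$
For an estimator $S_n$ and a scale $\varepsilon_n$, define
$$
R_n(S,h)\triangleq\frac1{s_n}\log P_{\varepsilon_n,h}^n\bigl(\|S_n-\psi(P_{\varepsilon_n,h})\|>\varepsilon_n\bigr).
$$
Part (i) below is a bound of the known type ([11] and [24]), and we prove it for completeness. Part (ii) is the attainability result.

THEOREM 2.3 (MD efficiency).

(i) *For every estimator $S_n$ and every scale,*
$$
\sup_{h\in\mathcal H}\liminf_n\max\{R_n(S,h),R_n(S,-h)\}\ge-\frac1{2\sigma^2}.
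$$

(ii) *Let $T_n$ be efficient at $P$, and assume* (A) *or* (B). *Then $\hat\theta_n$ is efficient at $P$. For every admissible scale, every norm and every $h\in\mathcal H$,*
$$
R_n(\hat\theta,h)\to-\frac1{2\sigma^2}.
$$

PROOF. (i) Let $\lambda$ attain the maximum defining $\sigma^2$, and fix $\eta>0$. Approximating a multiple of $\lambda^\top\tilde\psi$, choose $h\in\mathcal H$ with $\lambda^\top P(\tilde\psi h)>1$ and $Ph^2\le\sigma^{-2}+\eta$. Put $Q_\pm=P_{\varepsilon_n,\pm h}$. Eventually $\|\psi(Q_+)-\psi(Q_-)\|>2\varepsilon_n$. The sum of the two error probabilities is then at least $\int\min(dQ_+^n,dQ_-^n)$.

Let $x$ and $y$ be the square roots of the densities of $Q_+$ and $Q_-$. Then $(x-y)/\varepsilon_n\to h\sqrt f$ in $L_2$, and
$$
\rho\triangleq\int xy=1-\tfrac12\varepsilon_n^2\{Ph^2+o(1)\}.
$$
Let $G$ have density $xy/\rho$, and put $W=\log(x/y)$. By Jensen's inequality,
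$$
\int\min(dQ_+^n,dQ_-^n)=\rho^n\,\mathrm E_{G}\,e^{-|\sum_iW(X_i)|}\ge\rho^n\exp\bigl(-n|GW|-\sqrt{nGW^2}\bigr).
$$

The inequality $xy\log^2(x/y)\le(x-y)^2$ gives $GW^2=O(\varepsilon_n^2)$. Since $\int x^2=\int y^2$,
$$
2\rho\,GW=\int(x-y)^2\kappa(x/y),\qquad\kappa(t)\triangleq\frac{2t\log t-t^2+1}{(t-1)^2}.
$$
The function $\kappa$ extends continuously to $[0,\infty]$, with $\kappa(1)=0$. Now $(x-y)^2/\varepsilon_n^2\to h^2f$ in $L_1$, and $x/y\to1$ in $P$-probability. Hence $GW=o(\varepsilon_n^2)$. The sum of the error probabilities is therefore at least $\exp\{-\frac12s_nPh^2+o(s_n)\}$. Let $\eta\to0$.

(ii) Efficiency follows from Theorem 2.1(i). The sequence $P_{\varepsilon_n,h}$ is local with score $h$, and $(\hat\theta_n-\psi(P_{\varepsilon_n,h}))/\varepsilon_n$ differs from $Z_n$ by a deterministic null sequence. The infimum of $I_V$ over the half-space $\{\lambda^\top x\ge1\}$ is $1/(2\lambda^\top V\lambda)$. Its infimum over $\{\|x\|\ge1\}$ is thus $1/(2\sigma^2)$, and by homogeneity the same holds over $\{\|x\|>1\}$. Apply Theorem 2.2. □

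Under (A), the construction does not depend on $P$. One corrected estimator therefore attains both bounds at every point at which $T_n$ attains the classical one.

EXAMPLE 2.1. Consider estimating equations $P\chi(X;\theta)=0$, with Jacobian $\Gamma=P\partial_\theta\chi$ and covariance $\Omega=P\chi\chi^\top$. Under their usual conditions, the two-step GMM estimator [13] and the EL estimator [25] satisfy (2.1) with
$$
\phi=-V\Gamma^\top\Omega^{-1}\chi,\qquad V=(\Gamma^\top\Omega^{-1}\Gamma)^{-1}.
$$
This is the efficient variance [7]. Whenever this expansion holds, the corrected estimator obeys the MDP with rate function $\frac12x^\top\Gamma^\top\Omega^{-1}\Gamma x$. The exponential moment conditions used in [23] for the uncorrected estimators are not needed.

EXAMPLE 2.2. Let $\theta$ be the coefficient of the best linear predictor of a square-integrable $Y$ from a square-integrable vector $U$, with residual $e$. Suppose that $H=\mathrm E\,UU^\top$ is nonsingular and that $\Omega=\mathrm E\,e^2UU^\top$ is finite and nonzero. Least squares satisfies (2.1) with $\phi=H^{-1}Ue$. At every admissible scale, the excess prediction risk of its correction satisfies
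$$
\log\Pr\bigl((\hat\theta_n-\theta)^\top H(\hat\theta_n-\theta)>\varepsilon_n^2\bigr)\sim-\frac{n\varepsilon_n^2}{2\lambda_{\max}(H^{-1/2}\Omega H^{-1/2})}.
$$

Theorem 2.3 applies in the same way to adaptive estimators of a center of symmetry [26] and to efficient estimators with machine-learned nuisance functions [8]. No tail bounds for the nuisance estimators are required.

2.4. *The range of scales.* Under (A), the upper limit $\bar\varepsilon_n$ may tend to zero arbitrarily slowly, but it must be chosen in advance. The next theorem shows that this is unavoidable, even for a mean. Its proof uses Bahadur's change of measure [2]; related obstructions to uniform bounds appear in [10].

THEOREM 2.4. *Let $S_n$ be consistent for the mean at every distribution on $\mathbb R$ with finite variance. Let $P$ have mean $\mu$ and finite variance, and suppose that $Pe^{\lambda X}=\infty$ for every $\lambda>0$. Then there is a scale for which*
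$$
\frac1{s_n}\log P^n(|S_n-\mu|>\varepsilon_n)\to0.
$$

PROOF. The assumption implies that $y^{-1}\log P(X>y)\to0$ along some sequence $y\to\infty$. Put
$$
Q_y=(1-y^{-1})P+y^{-1}P(\,\cdot\mid X>y).
$$
This distribution has finite variance, and its mean exceeds $\mu+3/4$ for large $y$. By convexity of the Kullback–Leibler divergence,
$$
\mathrm{KL}(Q_y\|P)\le-y^{-1}\log P(X>y).
$$
Let $E_n=\{|S_n-\mu|>1/2\}$. For fixed large $y$, consistency gives $Q_y^n(E_n)\to1$. The data processing inequality gives
$$
n\,\mathrm{KL}(Q_y\|P)\ge-Q_y^n(E_n)\log P^n(E_n)-\log2.
$$
Letting first $n$ and then $y$ tend to infinity shows that $\beta_n\triangleq-n^{-1}\log P^n(E_n)\to0$. Take $\varepsilon_n=(\beta_n+n^{-1})^{1/4}$ for large $n$. This is a scale, and the quantity in the theorem eventually lies between $-\sqrt{\beta_n}$ and $0$. □

2.5. *MDP for sampled transversals and contaminated data.* Enumerating all transversals is impractical. Let $w_n\to\infty$ be integers, and compute $M_j$ from only $w_nk_j$ independent uniform transversals. The sizes of all the subsamples used then add up to at most $w_nn(1+\log_2n)$.

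THEOREM 2.5. *For a parameter in $\mathbb R^d$, Theorems* 2.1, 2.2 *and* 2.3(ii) *hold for the sampled version of $\hat\theta_n$. Theorems* 2.1(ii) *and* 2.2 *remain true if $c_n=o(s_n)$ observations are replaced by an adversary who sees the sample but not the random transversals. Here $\mathbb P_n$ refers to the original sample.*

PROOF. Once $\delta$, $K$ and $L$ are fixed, Steps 2–5 use only that the $M_j$ are $u$-medians for the original sample, for some fixed $u>0$. Part (ii) needs this only for $j\ge i$, because the other levels enter through the bounds $r_j$ alone.

For $j\ge i$, the fraction of transversals containing a replaced observation is at most $c_n/k_j\le2Kc_n/s_n$. This is eventually less than $u/2$. A $(u/2)$-median for the observed data is then a $u$-median for the original data.

By Hoeffding's inequality, the sampled median fails to be a $(u/2)$-median with probability at most $2d\exp(-u^2w_nk_j/2)$. For large $n$ this is at most $e^{-Lk_j}$ at every level. Thus $2e^{-Lk_i}$ is added to the bound in Step 5, which does not affect (ii). Without contamination, the same argument with $i=0$ gives (i), since level zero has only one transversal. The other conclusions follow as before. □

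2.6. *Function-valued parameters.* Theorem 2.1 does not depend on the dimension. It therefore gives the exact error exponent for curves indexed by a countable set, such as right-continuous curves evaluated at the rationals.

THEOREM 2.6. *Let $\mathcal T$ be countable. Assume* (2.1) *and either* (A) *or* (B). *Suppose that $\mathrm E|\mathbb P_n\phi|=O(n^{-1/2})$ and $\sigma^2\triangleq\sup_tP\phi_t^2>0$. Then, for every admissible scale,*
$$
\frac1{s_n}\log P^n(|\hat\theta_n-\theta|>\varepsilon_n)\to-\frac1{2\sigma^2}.
$$

PROOF. The correction acts on each coordinate separately. The lower bound therefore follows from Theorem 2.2, applied to coordinates whose variances approach $\sigma^2$.

For the upper bound, put $Z=|(\mathbb P_n-P)\phi^{b_n}|$. By (2.5), $|P\phi^{b_n}|=o(\varepsilon_n)$ and
$$
\mathrm EZ\le\mathrm E|\mathbb P_n\phi|+2P|\phi-\phi^{b_n}|=o(\varepsilon_n).
$$
The variable $Z$ is a supremum of empirical means of countably many centered functions, bounded by $B=2b_n$ and with variances at most $\sigma^2$. Bousquet's inequality [4] states that, for $y>0$,
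$$
\Pr(Z\ge\mathrm EZ+y)\le\exp\Bigl(-\frac{ny^2}{2\sigma^2+4B\,\mathrm EZ+2By/3}\Bigr).
$$
Take $y=(1-2\delta)\varepsilon_n$, where $0<\delta<1/2$. The denominator tends to $2\sigma^2$, because $b_n\varepsilon_n\to0$. Together with Theorem 2.1(ii), this bounds the upper limit by $-(1-2\delta)^2/(2\sigma^2)$. Let $\delta\to0$. □
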